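\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbf T}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\Sp}{{\mathbf S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Exact rates of radial growth and decay]
{Exact rates of radial growth and decay for harmonic and analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a harmonic function with a radial majorant $v$ can tend to infinity along a set of radii of positive measure. In the unit disc a rate $w$ is possible if and only if $\int d\log w/\log\log v<\infty$. We find the corresponding test in the ball of every dimension, and the test for the decay of analytic functions in the disc. The latter is a sharp radial form of the Lusin--Privalov uniqueness theorem. We assume a doubling condition on $\log\log v$, or on $\log v$ in the analytic case.
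\end{abstract}
\maketitle

\section{Introduction}

A function in the unit disc $\D$ may behave very differently along radii and in angles. Two classical theorems, from \cite{LP} and \cite{KK}, show the difference.

\medskip
\noindent{\bf Theorem A.} (Lusin, Privalov) {\em An analytic function $f\not\equiv0$ in $\D$ has non-tangential limit zero only on a null subset of the unit circle $\T$. Its radial limit, however, may be zero almost everywhere.}

\medskip
\noindent{\bf Theorem B.} (Kahane, Katznelson) {\em However slowly a positive function $v(r)$ increases to infinity as $r\to1$, some harmonic function $u$ with $|u(z)|\le v(|z|)$ tends to $+\infty$ along almost every radius.}

\medskip

Thus no unbounded majorant restores radial uniqueness (see also \cite{BS}), and the speed of convergence has to be taken into account. Borichev, Lyubarskii, Malinnikova and Thomas \cite{BLMT} asked how this speed, on large sets of radii, is related to the majorant. We consider their questions for sets of positive measure.

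\smallskip
{\em $\bullet$ For which $w$ can a harmonic function $u\le v$ tend to $+\infty$, or to $-\infty$, as fast as $w(r)$ along such a set of radii?}

{\em $\bullet$ For which $w$ can an analytic function $f\not\equiv0$ with $\log|f|\le v$ tend to zero as fast as $e^{-w(r)}$ along such a set of radii?}
\smallskip

The known results exclude rates close to $v$. The rate $w=v$ is excluded in \cite{BLMT} for the Korenblum majorant $v(r)=\log\frac1{1-r}$, and by Eikrem and Malinnikova \cite{EM} for harmonic functions with doubling majorants in any dimension. Both papers also estimate the Hausdorff measure of the exceptional sets, which we do not discuss. Under the two-sided bound $|u|\le v$ there is a law of the iterated logarithm, due to Lyubarskii and Malinnikova \cite{LM} and extended in \cite{EMM}. For the Korenblum majorant it excludes $w=v/(\log v)^a$, $a<1/2$.

We answer both questions by necessary and sufficient integral tests, and we answer the first one in every dimension. The true thresholds lie far below $v$. A harmonic function in the disc cannot even attain the rate $(\log v)^\epsilon$ on a set of radii of positive measure. The threshold is the same for growth and for decay, and for one-sided and two-sided bounds. Allowing zeros changes it by one exponentiation: for $-\log|f|$ it is just below the powers $v^\epsilon$. For harmonic functions in the ball of $\R^{n+1}$, $n\ge2$, it is close to $\exp\exp\big((\log\log v)^{1-1/n}\big)$.

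Section 2 contains the precise statements. In Section 3 we show that a harmonic function which is positive on most radii can be negative only along channels of controlled quasihyperbolic length. In Section 4 this is combined with an estimate of harmonic measure in comb domains to prove the restrictions in the disc. The matching examples are constructed in Section 5, and Section 6 treats the ball. The three balls inequality on which Section 3 rests is proved in Section 7.

\section{Formulation of the main results}

Let $\B$ be the unit ball of $\R^{n+1}$ and $\Sp=\partial\B$; for $n=1$ these are $\D$ and $\T$. We write $B_r=B(0,r)$, and $|E|$ stands for length, area or volume, as appropriate. Throughout, $v,w:[0,1)\to[e^e,\infty)$ are continuous, increasing and unbounded. An increasing function $\lambda$ on $[0,1)$ is {\em doubling} if $\lambda(1-t/2)\le C\lambda(1-t)$ for $0<t\le 1$. We put
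\begin{align*}
E_+(u,w)&=\Big\{\zeta\in\Sp:\ \liminf_{r\to1}\frac{u(r\zeta)}{w(r)}>0\Big\},\\
E_-(u,w)&=\Big\{\zeta\in\Sp:\ \limsup_{r\to1}\frac{u(r\zeta)}{w(r)}<0\Big\}.
\end{align*}

\begin{theorem}\label{th:disc}
{\rm(i)} Let $\log\log v$ be doubling and
\begin{equation}\label{eq:harm}
\int_0^1\frac{d\log w(r)}{\log\log v(r)}=\infty.
\end{equation}
Then $|E_+(u,w)|=|E_-(u,w)|=0$ for every harmonic function $u$ in $\D$ such that $u(z)\le Cv(|z|)$.

{\rm(ii)} Let $\log v$ be doubling and
\begin{equation}\label{eq:anal}
\int_0^1\frac{d\log w(r)}{\log v(r)}=\infty.
\end{equation}
If $f$ is analytic in $\D$, $\log|f(z)|\le Cv(|z|)$, and $|E_-(\log|f|,w)|>0$, then $f\equiv0$.
\end{theorem}

Neither integral condition can be weakened.

\begin{theorem}\label{th:sharp}
{\rm(i)} If $\log\log v$ is doubling and the integral in \eqref{eq:harm} converges, then there is a harmonic function $u$ in $\D$ such that $|u(z)|\le v(|z|)$ and $u(r\zeta)/w(r)\to+\infty$ for almost every $\zeta\in\T$.

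{\rm(ii)} If $\log v$ is doubling and the integral in \eqref{eq:anal} converges, then there is an analytic function $f\not\equiv0$ in $\D$ such that $\log|f(z)|\le v(|z|)$ and $\log|f(r\zeta)|/w(r)\to-\infty$ for almost every $\zeta\in\T$.
\end{theorem}

There is no similar restriction on the growth of analytic functions with zeros, see \cite[Proposition 2]{BLMT}.

In higher dimensions the exceptional directions can form a thin connected network, and the test takes a different form.

\begin{theorem}\label{th:ball}
Let $n\ge2$ and let $\log\log v$ be doubling. If
\begin{equation}\label{eq:ball}
\int_0^1\Big(\frac{\log\log w(r)}{\log\log v(r)}\Big)^{n-1}d\log\log w(r)=\infty,
\end{equation}
then $|E_+(u,w)|=|E_-(u,w)|=0$ for every harmonic function $u$ in $\B$ such that $u(x)\le Cv(|x|)$.

If the integral converges, then there is a harmonic function $u$ in $\B$ such that $|u(x)|\le v(|x|)$ and $u(r\zeta)/w(r)\to+\infty$ for almost every $\zeta\in\Sp$.
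\end{theorem}

Let $\ell_1=\log\frac1{1-r}$ and $\ell_{k+1}=\log\ell_k$. The majorant $\ell_1$ defines the Korenblum space $A^{-\infty}$, see \cite{K}. Evaluating the three integrals gives the following.

\begin{corollary}
Let $v=\ell_1$ near $r=1$. Each of the rates below is attained along almost all radii if $\beta>1$, and only along null sets of radii if $\beta\le1$:
\begin{align*}
w&=\exp\big(\ell_3\ell_4^{-\beta}\big)&&\text{for harmonic functions in }\D,\\
w&=\exp\big(\ell_2\ell_3^{-\beta}\big)&&\text{for }-\log|f|,\quad f\in A^{-\infty}\setminus\{0\},\\
w&=\exp\exp\big((\ell_3^{\,n-1}\ell_4^{-\beta})^{1/n}\big)&&\text{for harmonic functions in }\B,\ n\ge2.
\end{align*}
\end{corollary}

The second logarithm of $v$ in \eqref{eq:harm} and \eqref{eq:ball} comes from an auxiliary inequality, in which the exponent $\eta$ is arbitrarily small.

\begin{proposition}\label{pr:three}
Let $n\ge1$. There is an integer $A=A(n)\ge100$, and for every $\eta>0$ there are $\epsilon>0$ and $C_\eta\ge1$, with the following property. If $u$ is harmonic in $B_A$, $N\ge0$,
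\[
|\{u<0\}\cap B_A|\le\epsilon,\qquad \sup_{B_{1/2}}|u|\le1,\qquad \sup_{B_A}|u|\le e^N,
\]
then $\sup_{B_3}|u|\le\exp(\eta N+C_\eta)$.
\end{proposition}

The underlying phenomenon is known. Nazarov, Polterovich and Sodin \cite{NPS} showed in the plane, and Wang \cite{W} in higher dimensions, that the volume of a sign set is bounded below by a negative power of the logarithm of the doubling index. We need a form that can be iterated along balls of varying radii, so we give a proof in the last section.

\section{From radial growth to channels}

\begin{lemma}\label{l:sign}
For every $T$ there is $\epsilon_0(T)>0$ with the following property. If $B$ is a ball, $u$ is harmonic in $2B$, $0<\sup_{2B}|u|\le T\sup_B|u|$, and $|\{u<0\}\cap2B|\le\epsilon_0(T)|2B|$, then $u>0$ in $B$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $B=B_1$, $\sup_B|u|=1$ and $\epsilon_0\to0$. A subsequence converges locally uniformly in $B_2$ to a nonzero nonnegative harmonic function. The limit is positive on $\overline{B_1}$, a contradiction.
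\end{proof}

Let $\Sigma\subset\R^{n+1}$ be closed and nonempty, and let $\rho(x)=\dist(x,\Sigma)$. The quasihyperbolic distance $k(x,y)$ is the infimum of $\int|dz|/\rho(z)$ over curves joining $x$ to $y$ outside $\Sigma$. In each component of the complement of $\Sigma$ the infimum is attained and closed $k$-balls are compact \cite{GO}. Since $\rho$ is $1$-Lipschitz,
\begin{equation}\label{eq:qh}
B\big(x,(1-e^{-s})\rho(x)\big)\subset\{y:k(x,y)\le s\}\subset\overline B\big(x,(e^s-1)\rho(x)\big).
\end{equation}
The next lemma is proved by an iteration in the manner of Domar \cite{Do}.

\begin{lemma}\label{l:double}
There is $\epsilon_1=\epsilon_1(n)>0$ with the following property. Let $l\ge1$ be an integer, let $u$ be harmonic near $D=\{x:k(x,x_0)\le l\}$, and let $u(x_0)=-1$. Suppose that
\begin{equation}\label{eq:dens}
|\{u<0\}\cap B|\le\epsilon_1|B|
\end{equation}
for every ball $B=B(x,\rho(x)/2)$ contained in $D$. Then $\max_D|u|\ge\exp(2^l)$.
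\end{lemma}

\begin{proof}
Put $q=2A$, $\eta=1/(4q)$, and
\[
D_j=\{x:k(x,x_0)\le j/q\},\quad M_j=\log\max_{D_j}|u|,\quad \Delta_j=M_j-M_{j-1}\ge0.
\]
Thus $M_0=0$. Let $2\le j\le(l-1)q$. Take $x^*\in D_j$ with $|u(x^*)|=e^{M_j}$, and $x\in D_{j-2}$ with $k(x,x^*)\le2/q$. For $r=\rho(x)/q$ we get from \eqref{eq:qh}
\[
B(x,r/2)\subset D_{j-1},\qquad x^*\in B(x,3r),\qquad B(x,Ar)\subset D_{j+q}.
\]
If $\epsilon_1$ is small, Proposition~\ref{pr:three} applies in these balls to $e^{-M_{j-1}}u$ and gives
\[
\Delta_j\le\eta(\Delta_j+\dots+\Delta_{j+q})+C_\eta.
\]
Hence $\Delta_j\ge4C_\eta$ implies $\Delta_i\ge2\Delta_j$ for some $i\in(j,j+q]$.

To start the iteration, apply Lemma~\ref{l:sign} with $T=\exp(4qC_\eta)$ and $B=B(x_0,\rho(x_0)/4)$. We have $D_1\subset B$, $2B\subset D_q$, and $u$ is not positive in $B$. So $M_q-M_1\ge4qC_\eta$ if $\epsilon_1$ is small, and $\Delta_j\ge4C_\eta$ for some $j\in[2,q]$. After $l-1$ doublings we reach $i\le lq$ with $M_i\ge\Delta_i\ge2^l$.
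\end{proof}

Now let $u\le Cv$ be harmonic in $\B$, and suppose that one of the sets $E_\pm(u,w)$ has positive measure. This set is the union of the closed sets
\[
\{\zeta:\ \pm u(r\zeta)\ge w(r)/j\ \text{ for } r\ge1-1/j\},\qquad j=1,2,\dots
\]
After replacing $u$ by $\pm ju+C$, we have a closed set $E$ with $|E|>0$ such that
\begin{equation}\label{eq:norm}
u(r\zeta)\ge w(r)\quad(\zeta\in E,\ 0\le r<1),\qquad\text{and}\quad u\le Cv\ \text{ or }\ u\ge-Cv.
\end{equation}
By the theorems of Lebesgue and Egorov there is a perfect set $F\subset E$, $F\ne\Sp$, $|F|>0$, such that the density of $E$ in caps centered on $F$ tends to $1$ uniformly as their radii tend to $0$. We set
\[
\Sigma=\{r\zeta:\ r\ge0,\ \zeta\in F\},\qquad \Lambda(t)=\log\log v(1-t).
\]
In statements about this function $u$, constants may depend on $u,v,w$ and $F$. Elsewhere they depend only on $n$ and the doubling constant, unless indicated.

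\begin{lemma}\label{l:channel}
Let $\log\log v$ be doubling. There is $t_0\in(0,1/4)$ such that every point $x_0$ with $u(x_0)=-1$ and $t=1-|x_0|\le t_0$ can be joined to $\partial B(x_0,t/4)$ by a curve $\Gamma\subset\overline B(x_0,t/4)\setminus\Sigma$ with
\[
\int_\Gamma\frac{|dx|}{\rho(x)}\le C\Lambda(t).
\]
\end{lemma}

\begin{proof}
If a ball $B(x,\rho(x)/2)$ lies in the shell $1-2t_0<|y|<1$, then its radial projection lies in a cap of radius $C\rho(x)\le Ct_0$ centered on $F$. Since $u>0$ on the radii ending in $E$, all such balls satisfy \eqref{eq:dens} when $t_0$ is small.

One of the functions $Cv(1-t/2)\pm u$ is positive in $B(x_0,t/2)$. As $u(x_0)=-1$, Harnack's inequality gives $|u|\le Cv(1-t/2)$ in $B(x_0,t/4)$. If $\{x:k(x,x_0)\le l\}\subset B(x_0,t/4)$, then $2^l\le\log(Cv(1-t/2))$ by Lemma~\ref{l:double}, so $l\le C\Lambda(t)$. For the first larger integer $l$, some curve from $x_0$ of quasihyperbolic length at most $l$ leaves $B(x_0,t/4)$.
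\end{proof}

\section{Proof of Theorem \ref{th:disc}}

We need a lower bound for harmonic measure that is exponential in the total length of the teeth of a comb. Its proof is a sum rule of the kind familiar from the theory of comb mappings; see \cite{EY} for that theory.

\begin{lemma}\label{l:comb}
Let $F\subset\T$ be perfect, $|F|>0$, and let $I_1,\dots,I_m$ be some of its complementary arcs. For $0<r_j<R$ put
\[
\Omega=\{|z|<R\}\setminus\bigcup_j\{r\zeta:\ r\ge r_j,\ \zeta\in\overline{I_j}\}.
\]
Then the harmonic measure $\omega=\omega(0,RF,\Omega)$ satisfies
\[
|F|\log\frac{|F|}{2\pi\omega}\le2\pi+\pi\sum_j\log\frac R{r_j}.
\]
\end{lemma}

\begin{proof}
Let $\psi:\D\to\Omega$ be conformal, $\psi(0)=0$, and let $p=z\psi'/\psi$. Then $p(0)=1$, and $\Re p>0$ because $\Omega$ is starlike. The boundary of $\Omega$ is a piecewise analytic Jordan curve with angles $\pi/2$ and $3\pi/2$. Hence $p\in H^s$ for $s<2$, $p\log p\in H^1$, and
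\[
\int_0^{2\pi}\Re(p\log p)(e^{i\theta})\,d\theta=0.
\]
On the preimage $X$ of the circular arcs of $\partial\Omega$ we have $p=\partial_\theta\arg\psi>0$. On the preimage of the radial segments $p$ is imaginary, so $\Re(p\log p)=-\frac\pi2|p|$, and $|p|=\big|\partial_\theta\log|\psi|\big|$. Each $I_j$ gives two segments, and therefore
\[
\int_Xp\log p\,d\theta=\pi\sum_j\log\frac R{r_j}.
\]
The set $Y=\psi^{-1}(RF)\subset X$ satisfies $|Y|=2\pi\omega$ and $\int_Yp\,d\theta=|F|$. By Jensen's inequality $\int_Yp\log p\,d\theta\ge|F|\log(|F|/|Y|)$. Finally, $p\log p\ge-1$ on $X\setminus Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disc}\,{\rm(i)}]
Suppose that the conclusion fails, and use the notation of Section 3. Let $I$ be a complementary arc of $F$. In the sector of $\D$ over $I$ we have $\rho\le|I|$. So by Lemma~\ref{l:channel},
\begin{equation}\label{eq:gap}
u((1-t)\zeta)=-1,\quad\zeta\in I,\quad t\le t_0\qquad\Longrightarrow\qquad t\le C_1|I|\Lambda(t).
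\end{equation}
Let $t_I$ be the largest $t\le t_0$ satisfying the last inequality. On the connected set $\{(1-s)\zeta:\zeta\in\overline I,\ t_I<s\le t_0\}$ the function $u$ omits the value $-1$, and it is positive on the lateral sides. Hence $u>-1$ there.

Fix $t<t_0$. Only finitely many arcs have $t_I>t$. Form the domain $\Omega$ of Lemma~\ref{l:comb} from these arcs, with $R=1-t$ and radii $1-t_I$. Then $u\ge-C_0$ on $\overline\Omega$, where $C_0>0$ does not depend on $t$, and $u\ge w(R)$ on $RF$. Thus $u(0)+C_0\ge w(R)\,\omega(0,RF,\Omega)$, and Lemma~\ref{l:comb} gives
\[
\log w(1-t)\le C+C\sum_{t_I>t}t_I\le C+C\sum_{t_I>t}|I|\Lambda(t_I).
\]
With a larger constant this holds for all $t\in(0,1]$. The function $1/\Lambda$ increases and tends to zero at $0$. By Fubini's theorem,
\[
\int_0^1\frac{d\log w(r)}{\Lambda(1-r)}\le\int_0^1\log w(1-t)\,d\Big(\frac1{\Lambda(t)}\Big)\le C+C\sum_I|I|<\infty.
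\]
This contradicts \eqref{eq:harm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disc}\,{\rm(ii)}]
Suppose that $f\not\equiv0$. Dividing by a power of $z$, we may assume $f(0)\ne0$. For suitable $j$ and $C$, the superharmonic function $u=-j\log|f|+C$ satisfies \eqref{eq:norm} with $u\ge-Cv$. It is continuous with values in $(-\infty,+\infty]$. Choose $F$ and $\Sigma$ as before, but now put $\Lambda(t)=\log v(1-t)$ and $t_0=1/5$.

We check \eqref{eq:gap}. Let $z=(1-t)\zeta$, $\zeta\in I$, $u(z)=-1$, and let $G$ be the component of $B(z,t/2)\setminus\Sigma$ containing $z$. It lies in a strip of width $|I|$, so the harmonic measure of $\partial G\setminus\Sigma$ at $z$ is at most $Ce^{-ct/|I|}$. Since $-u\le0$ on $\partial G\cap\Sigma$,
\[
1=-u(z)\le Cv(1-t/2)e^{-ct/|I|}.
\]
This gives \eqref{eq:gap}. The rest of the proof of (i) uses only continuity and superharmonicity, and it contradicts \eqref{eq:anal}.
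\end{proof}

\section{Sharpness of results}

We first record Runge's pole pushing with estimates, in any dimension. A {\em chain} is a sequence of balls $B(z_i,r_i)$, $0\le i\le l$, such that $|z_{i+1}-z_i|\le r_i/100$ and $1/2\le r_{i+1}/r_i\le2$.

\begin{lemma}\label{l:runge}
Consider a chain and a number $N\ge1$. Let $g$ be harmonic for $|x-z_0|>r_0/100$, with $|g|\le1$ and $g(\infty)=0$. Then there is a function $\tilde g$, harmonic and bounded by $\exp(C^lN)$ for $|x-z_l|>r_l/100$, such that outside the balls of the chain
\[
|g(x)-\tilde g(x)|\le e^{-N}\max_i\Big(\frac{r_i}{|x-z_i|}\Big)^{n+1}.
\]
If $n=1$ and $g$ is analytic, then $\tilde g$ is analytic.
\end{lemma}

\begin{proof}
Put $g_0=g$ and $M_0=1$. Suppose that $g_i$ is harmonic and bounded by $M_i\ge1$ for $|x-z_i|>r_i/100$, and vanishes at infinity. This region contains $\{|x-z_{i+1}|\ge r_{i+1}/10\}$. Expand $g_i=\sum_kY_k$ there in exterior spherical harmonics centered at $z_{i+1}$. Then
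\[
|Y_k(x)|\le CM_i(k+1)^n\Big(\frac{r_{i+1}}{10|x-z_{i+1}|}\Big)^{k+n-1},\qquad x\ne z_{i+1}.
\]
Let $g_{i+1}=\sum_{k\le k_i}Y_k$, where $k_i=\lceil\log M_i+N+i+C_2\rceil$. If $C_2$ is large, then outside $B(z_{i+1},r_{i+1})$
\[
|g_i-g_{i+1}|\le2^{-i-1}e^{-N}\big(r_{i+1}/|x-z_{i+1}|\big)^{n+1}.
\]
We may take $M_{i+1}=e^{Ck_i}$. Hence $k_{i+1}\le Ck_i$, and $\tilde g=g_l$ is as required. In the analytic case the expansions are Laurent series.
\end{proof}

We call a function $h$ on $\B$ a {\em $(t,K)$-step with exceptional set $U\subset\Sp$} if
\begin{itemize}
\item[(a)] $|h(x)|\le1/K$ for $|x|\le1-3t$;
\item[(b)] $h(r\zeta)\ge-1/K$ for $\zeta\notin U$ and $0\le r<1$;
\item[(c)] $h(r\zeta)\ge K$ for $\zeta\notin U$ and $1-t\le r<1$.
\end{itemize}
It is essential that the bounds for the steps below do not depend on $t$.

\begin{lemma}\label{l:step}
Let $0<t\le1/10$, $0<\delta<1$, and let $K$ be large. There are a harmonic function $h$ and an analytic function $f$ in $\D$ such that $h$ and $-\log|f|$ are $(t,K)$-steps with an exceptional set of length $2\delta$, and
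\[
|h|,\ |f|\le\exp\exp(C_3\delta^{-1}\log K).
\]
\end{lemma}

\begin{proof}
Put $R=(3K)^{24}$ and $\Phi(\lambda)=(1-\lambda)^{1/4}/(3K)$ for $\lambda\in\CC\setminus[1,\infty)$. Then $\Re\Phi\ge0$,
\begin{equation}\label{eq:Phi}
|\Phi|\le\frac1{2K}\quad\text{for }|\lambda|\le\frac12,\qquad \Re\Phi\ge2K\quad\text{for }|\lambda|\ge R^{1/3}.
\end{equation}
Let $\Psi$ be $\Phi$ or $e^{-\Phi}$. We approximate $\Psi$ on
\[
S=\{|\lambda|\le1/2\}\cup\{|\lambda|\le R,\ |\arg\lambda|\ge\delta\}.
\]
Apply Cauchy's formula in the slit disc of radius $2R$ and replace the integral over the slit by a Riemann sum. With an error at most $e^{-2K}$ on $S$, this replaces $\Psi$ by
\[
\Psi_0(\lambda)+\sum_\nu\frac{b_\nu}{x_\nu-\lambda},\qquad 1\le x_\nu\le2R,\quad\sum_\nu|b_\nu|\le2R^2,
\]
where $\Psi_0$ is analytic and bounded by $2R$ for $|\lambda|\le R$.

For each $\nu$ take the chain with $z_i=x_\nu(1+\delta/400)^i$ and $r_i=\delta z_i/4$, stopped as soon as $z_l\ge2R$. It avoids $S$, and $l\le C\delta^{-1}\log R$. Apply Lemma~\ref{l:runge} to $\delta/(400(x_\nu-\lambda))$ with $N=R/\delta$. We obtain a function $p_\Psi$, analytic for $|\lambda|\le R$ and bounded there by $\exp\exp(C\delta^{-1}\log R)$, such that $|p_\Psi-\Psi|\le2e^{-2K}$ on $S$.

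Let $M=\lceil(\log R)/(2t)\rceil$. Then $R(1-3t)^M\le1/2$ and $R(1-t)^M\ge R^{1/3}$. By \eqref{eq:Phi}, the functions
\[
h(z)=\Re p_\Phi(Rz^M),\qquad f(z)=p_{e^{-\Phi}}(Rz^M)
\]
have the required properties, with $U=\{\zeta:|\arg\zeta^M|<\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $\Lambda(t)$ be $\log\log v(1-t)$ in case (i) and $\log v(1-t)$ in case (ii). For $j\ge j_0$, with $j_0$ large, define $t_j$ by $\log w(1-t_j)=2^j$, and put
\begin{equation}\label{eq:KL}
K_j=w(1-t_{j+1})^2,\qquad L_j=\tfrac12\Lambda(3t_j).
\end{equation}
The part of the integral over $[1-t_{j-1},1-t_j]$ is at least $2^{j-1}/\Lambda(t_j)$. By the doubling condition, $\sum2^j/L_j<\infty$. Apply Lemma~\ref{l:step} with $t_j$, $K_j$ and $\delta_j=C_3L_j^{-1}\log K_j=4C_32^j/L_j$. We get functions $h_j,f_j$ bounded by $\exp\exp L_j$, and exceptional sets with $\sum|U_j|<\infty$.

(i) Since $L_j\ge j$, we have $|h_j|\le2^{-j}v(1-3t_j)$. Together with (a) this gives $|h_j(z)|\le2^{-j}v(|z|)$ for all $z$. Hence $u=\sum_{j\ge j_0}h_j$ is harmonic and $|u|\le v$. Almost every $\zeta$ belongs to only finitely many $U_j$, and each $h_j$ is bounded. For such $\zeta$ and large $j$, properties (b) and (c) give
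\[
u(r\zeta)\ge K_j-C(\zeta)\ge w(r)^2-C(\zeta),\qquad1-t_j\le r\le1-t_{j+1}.
\]

(ii) Now $\log|f_j|\le e^{L_j}\le2^{-j}v(1-3t_j)$, so $\log|f_j(z)|\le2^{-j}v(|z|)$ for all $z$. Multiply $f_j$ by a unimodular constant to make $f_j(0)>0$. By (a), the product $f=\prod_{j\ge j_0}f_j$ converges locally uniformly and $f(0)\ne0$. We have $\log|f|\le v$, and the last display holds for $u=-\log|f|$.
\end{proof}

\section{Harmonic functions in the ball}

In this section $n\ge2$, and we prove Theorem~\ref{th:ball}. For large $j$ define $t_j$ and $\Lambda_j$ by
\[
\log\log w(1-t_j)=3\cdot2^j,\qquad\Lambda_j=\Lambda(t_j)=\log\log v(1-t_j).
\]
By monotonicity, the integral in \eqref{eq:ball} converges if and only if
\begin{equation}\label{eq:series}
\sum_j2^{jn}\Lambda_j^{1-n}<\infty.
\end{equation}

Let $u$, $F$ and $t_0$ be as in Section 3. The classical logarithmic Caccioppoli inequality shows that $u$ can be large along many radii only if its negative values come close to them.

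\begin{lemma}\label{l:energy}
For $0<t<t_0$ and $0<\kappa<1$, let $H$ be the set of $\zeta\in F$ such that $u((1-s)\xi)\ne-1$ whenever $t\le s\le t_0$, $\xi\in\Sp$ and $|\xi-\zeta|\le\kappa s$. Then
\[
|H|\log w(1-t)\le C\kappa^{-2}.
\]
\end{lemma}

\begin{proof}
The set $H$ is open in $F$, and we may replace it by a nonempty compact subset. By connectedness, $u>-1$ at all the points $(1-s)\xi$ in the statement. Let $R=1-t$ and $\psi(\tau)=\min(1,(2-2\tau)_+)$. For $x=(1-s)\xi\in\overline{B_R}$ put
\[
\chi(x)=\max\Big\{\psi(2|x|),\ \psi\Big(\frac{\dist(\xi,H)}{\kappa s}\Big)\Big\}.
\]
This Lipschitz function equals $1$ on $B_{1/4}$ and on $RH$, and is nonincreasing along radii. For some $C_0>0$ independent of $t$ and $\kappa$, the function $\phi=\log(u+C_0)$ is smooth and positive near the support of $\chi$. It satisfies $\Delta\phi=-|\nabla\phi|^2$. With $g=|x|^{1-n}-R^{1-n}$, integration by parts gives
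\[
\int_{B_R}g\chi^2|\nabla\phi|^2=2\int_{B_R}g\chi\nabla\chi\cdot\nabla\phi-(n-1)\int_\Sp\int_0^R\chi^2\partial_r\phi\,dr\,d\xi.
\]
Since $\phi\,\partial_r\chi^2\le0$, the inner integral in the last term is at least $(\chi^2\phi)(R\xi)-\phi(0)$. Hence, by the Cauchy inequality,
\[
|H|\log w(R)\le C+\int_{B_R}g|\nabla\chi|^2.
\]
Outside $B_{1/4}$ we have $g\le Cs$. The gradient of the second function in the definition of $\chi$ is at most $C/(\kappa s)$ there, and it vanishes unless $1\le\kappa s/\dist(\xi,H)\le2$. So each radius contributes at most $C\kappa^{-2}$ to the integral.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{th:ball}]
Assuming $|F|>0$, we derive \eqref{eq:series}. We count Whitney caps as in the estimates for domains with a quasihyperbolic boundary condition due to Jones and Makarov \cite{JM}, Koskela and Rohde \cite{KR}, and Nieminen \cite{Ni}.

Let $\delta(\xi)=\dist(\xi,F)$. By the Vitali lemma, $\Sp\setminus F$ is covered by caps $Q$ with centers $\xi_Q$ and radii $r_Q=\delta(\xi_Q)/2$ such that $\sum r_Q^n<\infty$. Fix a large $j_0$. Put $\sigma_i=t_i\exp(-2^{i+1})$ for $i\ge j_0$, $\sigma_{j_0-1}=\infty$, and
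\[
\cQ_i=\{Q:\ \sigma_i\le r_Q<\sigma_{i-1}\},\qquad a_i=2^{-i}+\sum_{Q\in\cQ_i}r_Q^n.
\]
Then $\sum a_i<\infty$. We claim that
\begin{equation}\label{eq:claim}
2^{jn}\le C\sum_{i=j_0}^ja_i\Lambda_{i+1}^{n-1},\qquad j\ge j_0.
\end{equation}
This implies \eqref{eq:series}. Indeed, replace the left side by the comparable sum $\sum_{i=j_0}^j2^{in}$, multiply by $\Lambda_{j+1}^{1-n}-\Lambda_{j+2}^{1-n}$, and sum over $j$. The result is $\sum2^{in}\Lambda_{i+1}^{1-n}\le C\sum a_i$.

Write $m=2^j$. If $\Lambda_j>m^3$, then \eqref{eq:claim} follows from $a_j\ge1/m$, since $3n-4\ge n$. So assume $\Lambda_j\le m^3$. Lemma~\ref{l:energy} with $t=t_j$ and $\kappa=e^{-m}$ gives $|H|\le Ce^{-m}\le|F|/2$.

Fix $\zeta\in F\setminus H$. There are $s\in[t_j,t_0]$ and $\xi_0\in\Sp$ with $|\xi_0-\zeta|\le se^{-m}$ and $u((1-s)\xi_0)=-1$. Let $\gamma$ be the radial projection to $\Sp$ of the curve $\Gamma$ from Lemma~\ref{l:channel}. Since $\delta(x/|x|)\ge\rho(x)/|x|$,
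\[
\int_\gamma\frac{|d\xi|}{\delta(\xi)}\le C_4\Lambda(s).
\]
The curve $\Gamma$ has length at least $s/4$, so it contains a point with $\rho\ge cs/\Lambda(s)$. Hence $\gamma$ contains a point with $|\xi-\zeta|\ge\delta(\xi)\ge csm^{-3}\ge se^{-m/2}$. Thus $|\xi-\zeta|$ takes on $\gamma$ every value $\tau$ in the interval $J=[se^{-m},se^{-m/2}]$. If $\delta^*(\tau)=\max\{\delta(\xi):|\xi-\zeta|=\tau\}$, it follows that
\[
\int_J\frac{d\tau}{\delta^*(\tau)}\le C_4\Lambda(s),\qquad\text{while}\qquad\int_J\frac{d\tau}\tau=\frac m2.
\]
Put $\alpha=m/(4C_4\Lambda(s))\ge cm^{-2}$. Then the set $J'=\{\tau\in J:\delta^*(\tau)\ge\alpha\tau\}$ has logarithmic measure at least $m/4$.

For each $\tau\in J'$ choose a cap $Q$ containing a point $\xi$ with $|\xi-\zeta|=\tau$ and $\delta(\xi)\ge\alpha\tau$. Then
\[
\alpha\tau/3\le r_Q\le\tau,\qquad\big|\tau-|\zeta-\xi_Q|\big|\le r_Q\le|\zeta-\xi_Q|/2.
\]
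So one cap serves a set of $\tau$ of logarithmic measure at most $Cr_Q/|\zeta-\xi_Q|$. Also $r_Q\ge cm^{-2}t_je^{-m}\ge\sigma_j$, so $Q\in\cQ_i$ with $i\le j$. We have $\Lambda(s)\le\Lambda_{i+1}$. For $i\ge j-1$ this holds because $s\ge t_j$, and for $i\le j-2$ because $s\ge r_Qe^{m/2}\ge t_i$. Consequently $|\zeta-\xi_Q|\le6r_Q/\alpha\le R_Q$, where $R_Q=24C_4r_Q\Lambda_{i+1}/m$ does not depend on $\zeta$. We have shown that
\[
m\le C\sum_{i=j_0}^j\ \sum_{Q\in\cQ_i,\ |\zeta-\xi_Q|\le R_Q}\frac{r_Q}{|\zeta-\xi_Q|},\qquad\zeta\in F\setminus H.
\]
Integrate over $F\setminus H$. Each cap contributes at most $Cr_QR_Q^{n-1}$, and \eqref{eq:claim} follows.
\end{proof}

For the second part we build steps from the equilibrium potential of a fine system of obstacles, and push its charge out of the ball along a tree.

\begin{lemma}\label{l:tree}
Let $0<t\le1/10$, let $K$ be large, $m=\log\log K$, and $m^{-2}\le\eta\le1/10$. There is a harmonic $(t,K)$-step $h$ in $\B$ such that
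\[
|U|\le Cm\eta^{n-1},\qquad|h|\le\exp\exp(C_5m/\eta).
\]
\end{lemma}

\begin{proof}
Let $q=\lceil2m\rceil$ and $s_i=2^{-i}t$. For $0\le i\le q$ take a maximal $s_i$-separated set $\cN_i\subset\Sp$. For $i\ge1$ join each point of $\cN_i$ to a nearest point of $\cN_{i-1}$ by a geodesic arc. These arcs of generation $i$ have length at most $Cs_i$, and there are at most $Cs_i^{-n}$ of them. Let $U$ be the union of their $10\eta s_i$-neighborhoods over all generations. Then $|U|\le Cq\eta^{n-1}$.

Consider the compact set
\[
\cO=\{r\xi:\ 1-2t\le r\le1-3t/2,\ \ \xi\in\Sp,\ \dist(\xi,\cN_q)\le\eta s_q\}.
\]
Its boundary points are regular by the cone condition. Let $G$ be the Green function of $\B$, with singularity $|x-z|^{1-n}$, and let $\mu$ be the Green equilibrium measure of $\cO$. The function
\[
\Theta(x)=1-\int G(x,z)\,d\mu(z)
\]
is subharmonic in $\B$ and continuous in $\overline\B$. It takes values in $[0,1]$, vanishes on $\cO$, and equals $1$ on $\Sp$.

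Comparison with the radial harmonic function in the shell $1-3t/2<|x|<1$ gives $\Theta\ge1/3$ for $|x|\ge1-t$. If $1-2t\le|x|\le1-3t/2$, then $\cO$ fills at least the fraction $c\eta^n$ of $B(x,4s_q)$. By the mean value inequality, the function $M(r)=\max_{|x|\le r}\Theta$ satisfies $M(r)\le(1-c\eta^n)M(r+4s_q)$ for these radii. Iterating $2^{q-3}$ times, and recalling that $\log K=e^m$, we get
\[
\Theta(x)\le\exp(-cm^{-2n}4^m)\le K^{-3},\qquad|x|\le1-2t.
\]
Next, $G(x,z)\ge ct^{1-n}$ for $x\in\cO$ and $|z-x|\le t$. Since $\Theta\ge0$, this gives $\mu(B(x,t))\le Ct^{n-1}$ for $x\in\cO$. Hence, for all $x$ and all $R\ge t$,
\begin{equation}\label{eq:mass}
\mu(B(x,R))\le\frac{CR^n}t,\qquad\int\Big(1+\frac{|x-z|}t\Big)^{-n-1}d\mu(z)\le Ct^{n-1}.
\end{equation}

Put $r_0=\eta s_q$, so that $t/r_0\le e^{Cm}$. Split $\cO$ into finitely many Borel sets $\cO_\nu\subset B(y_\nu,r_0/200)$, $y_\nu\in\cO$. The potential $g_\nu(x)=\int_{\cO_\nu}|x-z|^{1-n}d\mu(z)$ is at most $Cr_0^{1-n}\mu(\cO_\nu)$ outside $B(y_\nu,r_0/100)$.

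We form a chain starting with $B(y_\nu,r_0)$. Its centers first move on the sphere $|x|=|y_\nu|$ until they lie over the nearest point of $\cN_q$. They continue on this sphere over the arcs of generations $q,q-1,\dots,1$, with radii $\eta s_i$ in generation $i$. Finally they move radially to the sphere $|x|=1+t$, with radii $\eta s_1$. The chain has $l\le Cq/\eta$ links. Its balls lie in $B(y_\nu,Ct)$, avoid $\{|x|\le1-3t\}$, and project into $U$. The last one does not meet $\overline\B$.

Apply Lemma~\ref{l:runge}, with $N=4\log K$, to each $g_\nu$ after normalization. The function
\[
\tilde\Theta=\Theta+\sum_\nu(g_\nu-\tilde g_\nu)
\]
is harmonic in $\B$ and continuous in $\overline\B$. By \eqref{eq:mass}, the terms whose chains do not cover a point $x$ contribute at $x$ at most
\[
Ce^{-N}(t/r_0)^{n-1}\le K^{-3}.
\]
The other terms have $|x-y_\nu|\le Ct$, so for $x\in\Sp$ they contribute at most $C(t/r_0)^{n-1}\exp(C^{Cq/\eta}N)$. By the maximum principle, $|\tilde\Theta|\le\exp\exp(Cm/\eta)$. Moreover, $|\tilde\Theta-\Theta|\le K^{-3}$ for $|x|\le1-3t$ and on the radii ending outside $U$. Therefore $h=4K\tilde\Theta$ is the required step.
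\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{th:ball}]
Define $K_j$ and $L_j$ by \eqref{eq:KL}, with the present $t_j$. Then $m_j=\log\log K_j$ is comparable to $2^j$, and $L_j$ is comparable to $\Lambda_j$. By \eqref{eq:series}, $m_j/L_j\to0$. Apply Lemma~\ref{l:tree} with $\eta_j=\max(C_5m_j/L_j,\,m_j^{-2})$. We get $(t_j,K_j)$-steps with $|h_j|\le\exp\exp L_j$ and
\[
\sum_j|U_j|\le C\sum_j\big(2^{jn}\Lambda_j^{1-n}+2^{-j}\big)<\infty.
\]
Their sum has the required properties, exactly as in the proof of Theorem~\ref{th:sharp}\,(i).
\end{proof}

\section{Harmonic functions with small negativity sets}

It remains to prove Proposition~\ref{pr:three}. Part (a) of the next lemma, and its use to control growth on most small balls, go back to Donnelly and Fefferman \cite{DF}. The use of the argument of a Herglotz function in part (b) is borrowed from the theory of reflectionless operators, cf.\ \cite{R}.

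\begin{lemma}\label{l:line}
Let $f$ be analytic for $|z|<100$, with $|f|\le e^N$, $N\ge1$, and $|f(0)|\ge1$. Let $0<\gamma<1$.

{\rm(a)} For each $K\ge1$ there is $T=T(K,\gamma)$ such that, if $N\ge K$, then $\max_{|z|\le K/N}|f(x+z)|\le T|f(x)|$ for all $x\in[-20,20]$ outside a set of length $\gamma$.

{\rm(b)} Suppose that $|f'|\le\gamma N|f|$ on $[-5,5]$ outside a set of length $\gamma$, and that $|f|\le2$ on an interval $J\subset[-4,4]$ of length $1/2$. Then $|f(0)|\le2\exp(C\sqrt\gamma N)$.
\end{lemma}

\begin{proof}
By Jensen's formula, $f$ has at most $CN$ zeros $z_j$ in $|z|\le50$. Write $f=e^g\prod(z-z_j)$ in this disc. Then $\Re g\le N$ by the maximum principle, and $\Re g(0)\ge-CN$. So $|g'|\le CN$ for $|z|\le25$.

(a) Since $\log|1+a|\le\Re a+|a|^2/2$, for $|z|\le K/N$ we have
\[
\log\Big|\frac{f(x+z)}{f(x)}\Big|\le CK+\frac KN\Big|\sum_j\frac1{x-z_j}\Big|+\frac{K^2}{N^2}\sum_j\frac1{|x-z_j|^2}.
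\]
By the weak type estimate for the Hilbert transform, the first sum is at most $CN/\gamma$ in modulus outside a set of length $\gamma/3$. Remove also the intervals $|x-\Re z_j|<c\gamma/N$, of total length at most $\gamma/3$. The integral of the second sum over the rest of the line is at most $CN^2/\gamma$. Chebyshev's inequality completes the proof of (a).

(b) We may assume that $\gamma$ is small. Replace each $z_j$ in the upper half-plane by $\bar z_j$. This does not change $|f|$ on the real axis. For the new function put
\[
\varphi=N^{-1}\log|f|,\qquad H=C_6+\frac{if'}{Nf}.
\]
Then $\varphi_x=\Im H$ and $\varphi_y=\Re H-C_6$. If $C_6$ is large, then $\Re H\ge1$ in the upper half of the disc $|z|<25$, and
\begin{equation}\label{eq:ReH}
\int_{-4}^4\Re H(x+iy)\,dx\le C,\qquad0<y\le1.
\end{equation}
The harmonic function $\arg H$ is bounded by $\pi/2$ in this half-disc. Its boundary values on $[-5,5]$ are at most $\gamma$ in modulus outside a set of length $\gamma$. At height $y=\sqrt\gamma$ we therefore have
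\[
|\arg H(x+iy)|\le\gamma+C\gamma/y+Cy\le C\sqrt\gamma,\qquad|x|\le4.
\]
By \eqref{eq:ReH}, the oscillation of $\varphi(x+iy)$ for $|x|\le4$ is at most $C\sqrt\gamma$. Again by \eqref{eq:ReH}, the average of $\varphi$ over $J+iy$ is at most $N^{-1}\log2+Cy$. Finally, $\varphi(0)\le\varphi(iy)+C_6y$. These three estimates prove (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:three}]
Let $f=1+u$. If $A$ is large, the Cauchy estimates show that $f$ extends analytically to the ball of radius $110$ in $\CC^{n+1}$ and is bounded there by $Ce^N$. We increase $N$ by a constant to make the bound $e^N$. Fix a small $\gamma>0$, depending on $\eta$, and put $s=(n+1)/(\gamma N)$. We may assume that $N$ is large in terms of $\gamma$, since bounded values of $N$ are covered by $C_\eta$. We also assume $\epsilon\le\gamma$.

We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}: a polynomial of degree $k$ which is bounded by $1$ on a subset of $B_1$ of measure $|B_1|/2$ is bounded by $C_7^k$ on $B_1$, where $C_7=C_7(n)$.

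Let $T$ be given by Lemma~\ref{l:line}\,(a) with $K=4C_7(n+1)/\gamma$. Call a pair $(x,\theta)\in B_8\times\Sp$ bad if $f(x)\ge1$ and
\[
\max_{z\in\CC,\ |z|\le4C_7s}|f(x+z\theta)|>Tf(x).
\]
On a line parallel to $\theta$ the bad points $x$ have length at most $\gamma$; to see this, apply the lemma with the origin at one of them. By Fubini's theorem, every $x\in B_8$ outside a set of measure $C\gamma$ satisfies $f(x)\ge1$ and is bad for at most half of the directions.

For such $x$ expand $f(x+y)=\sum P_k(y)$ in homogeneous polynomials. Cauchy's inequality gives $|P_k|\le Tf(x)(4C_7s)^{-k}$ on half of $\Sp$, and hence on half of $B_1$. By the Remez inequality, $|P_k|\le Tf(x)(4s)^{-k}$ on $B_1$. Thus
\[
\sup_{B(x,2s)}|f|\le2Tf(x).
\]
The points $x\in B_8$ for which $\{u<0\}$ has density greater than $\epsilon_0(2T)$ in $B(x,2s)$ form a set of measure at most $\epsilon/\epsilon_0(2T)$. Choose $\epsilon$ so that this is at most $\gamma$. At all remaining points, $f>0$ in $B(x,s)$ by Lemma~\ref{l:sign}. The gradient estimate for positive harmonic functions now gives
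\[
|\nabla f(x)|\le\frac{n+1}s\,f(x)=\gamma Nf(x),\qquad x\in B_8\setminus Z,
\]
where $Z\subset B_8$ and $|Z|\le C\gamma$.

Let $x^*\in B_3$ and $|f(x^*)|\ge1$. In polar coordinates about $x^*$,
\[
\int_\Sp\big|\{\tau\in[-5,5]:x^*+\tau\theta\in Z\}\big|\,d\theta\le2\int_Z\frac{dx}{|x-x^*|^n}\le C\gamma^{1/(n+1)}.
\]
The directions of the lines through $x^*$ that meet $B_{1/4}$ have measure at least $c(n)>0$. On one of these lines, therefore, the integrand is at most $\gamma'=C\gamma^{1/(n+1)}$. This line contains a segment of length $1/2$ in $B_{1/2}$, where $|f|\le2$. Lemma~\ref{l:line}\,(b) gives $|f(x^*)|\le2\exp(C\sqrt{\gamma'}N)$. Choosing $\gamma$ so that $C\sqrt{\gamma'}\le\eta$ completes the proof.
\end{proof}

\end{document}
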